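\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{fac}{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{rem}[prop]{Remark}
\newtheorem{exc}[prop]{Example}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Pre}{\operatorname{Pre}}
\newcommand{\Rae}{\mathbb{R}_{\mathrm{an,exp}}}

\title{A Short Proof of the Preparation Theorems for $\Rae$-definable Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Opris's preparation theorem for $\Rae$-definable functions, including its analytic units, its nice coefficients and its control of the exponentials. The proof works with germs at an ultrafilter of definable sets. Over the field of all nice germs, a suitable logarithmic scale can be chosen greedily, and exponentials can then be adjoined one at a time. We use only the subanalytic preparation theorem for a single function and cell decomposition. We also show by an example that one clause of the original statement has to be read with a fixed level for each exponential.
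\end{abstract}

\section*{Introduction}

A preparation theorem describes how a function $f(t,x)$ depends on its last variable: after a finite partition of the domain, $f$ is a monomial in a few standard functions, multiplied by a unit. For globally subanalytic functions this is due to Parusi\'nski \cite{Pa} and to Lion and Rolin \cite{LR}. Lion and Rolin also treated compositions of such functions with the logarithm, the \emph{log-analytic} functions, and compositions with both the logarithm and the exponential (see \cite{PP,DS} for corrections). By \cite{DMM}, every $\Rae$-definable function is piecewise of the last kind. Opris \cite{O} proved sharper versions, which specify the unit, the coefficients and the exponentials that occur. We reprove his three theorems and keep his lettering. All definitions are given in Section 1.

The standard functions are the members of a \emph{logarithmic scale}
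$$y_0=x-\Theta_0(t),\qquad y_j=\log|y_{j-1}|-\Theta_j(t)\quad (1\le j\le r).$$
Even for log-analytic $f$, the center $\Theta=(\Theta_0,\dots,\Theta_r)$ and the coefficients cannot always be chosen log-analytic. They can be chosen \emph{nice}, which means that they involve no exponentials except those of centers of logarithmic scales. A function is \emph{$(e,r)$-prepared} with respect to a set $P$ of positive functions if it has the form
$$a(t)\,|y_0|^{q_0}\cdots|y_r|^{q_r}\exp(c)\cdot u .$$
Here $a$ and $\Theta$ are nice, $\exp(c)\in P$, the exponent $c$ is $(e-1,r)$-prepared, and $u$ is a positive convergent power series in bounded monomials of the same shape. Only the zero function is $(-1,r)$-prepared.

Let $X\subset\R^n\times\R$ be $\Rae$-definable and let $X_{\neq0}:=\{(t,x)\in X\mid x\ne0\}$.

\begin{thmA}
Let $f_1,\dots,f_m:X\to\R$ be log-analytic of order at most $r$. Then $X_{\neq 0}$ has a definable cell decomposition such that on each cell $f_1,\dots,f_m$ are $(0,r)$-prepared with respect to $\{1\}$, with a common center.
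\end{thmA}

Now let $E$ be a set of positive definable functions on $X$. The \emph{exponential number} of $f$ with respect to $E$ counts how deeply exponentials from $E$ must be nested to build $f$ from log-analytic functions. For $l\ge0$ put
$$H_l:=\operatorname{span}_\Q\{h\in\log(E)\mid h\text{ has exponential number at most $l$ with respect to }E\},$$
and put $H_{-1}:=\{0\}$.

\begin{thmB}
Let $f:X\to\R$ have exponential number at most $e$ with respect to $E$. Then $X$ has a definable cell decomposition such that on each cell
$$f=a\exp(c)\,v\big(b_1\exp(d_1),\dots,b_s\exp(d_s)\big).$$
Here $a$ and the $b_i$ are log-analytic, $c,d_i\in H_{e-1}$, the arguments of $v$ take values in $[-1,1]$, and $v$ is a power series which converges near $[-1,1]^s$ and is positive on $[-1,1]^s$.
\end{thmB}

The main theorem is the following.

\begin{thmC}
Let $f:X\to\R$ have exponential number at most $e$ with respect to $E$. Then there are $r\in\mathbb N_0$ and a definable cell decomposition $\mathcal C$ of $X_{\ne0}$ with the following property. For each $C\in\mathcal C$ there are a center $\Theta=(\Theta_0,\dots,\Theta_r)$ and a finite set $P=P_{-1}\cup\dots\cup P_{e-1}$ of positive definable functions on $C$ such that $f|_C$ is $(e,r)$-prepared with center $\Theta$ with respect to $P$, and for all $l\in\{-1,\dots,e-1\}$ and $g\in\log(P_l)$:
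\begin{itemize}
\item[(1)] $g$ is $(l,r)$-prepared with center $\Theta$ with respect to $P$;
\item[(2)] $g$ is the restriction to $C$ of a function in $H_l$.
\end{itemize}
Moreover, the monomials in the preparation of $f|_C$ take their exponentials from $P_{e-1}$, and those in the preparation of $g\in\log(P_l)$, $l\geq 0$, take them from $P_{l-1}$.
\end{thmC}

The sets $P_l$ make explicit that (1) and (2) refer to the level $l$ at which $g$ occurs in the preparation. This is what the proof in \cite{O} provides. The wording there can also be read as asserting (2) for \emph{every} $l$ for which $g$ happens to be $(l,r)$-prepared. That assertion is false, as Example \ref{ex} shows.

The proofs in \cite{O} follow the geometric method of \cite{LR}. So do the treatment in \cite{DS} and its recent effective version by Binyamini, Carmon and Novikov \cite{BCN}. One prepares, subdivides, finds that on some pieces a logarithm or an exponential can be eliminated, and starts again on those pieces. In \cite{O} this takes two nested inductions for Theorem A, three more for Theorem B, and two auxiliary classes of functions to carry the inductive hypotheses.

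We instead fix an ultrafilter of definable sets and admit \emph{all} nice germs as coefficients from the start. Each center $\Theta_j$ is then chosen once and, except possibly for the last, without reference to $f$: it is a nice germ for which $y_j$ has a size that no nice germ has. A single estimate shows that these sizes are multiplicatively independent, and subanalytic functions of independent germs are automatically prepared. The same fact disposes of the exponentials in one paragraph. Compactness is used once, at the end. Unlike \cite{BCN}, we obtain no bound on the number of cells, and like \cite{O} we take the o-minimality of $\Rae$ as known.

The valuation-theoretic ideas have several precedents. Building log-closed fields by adjoining elements of new size goes back to van den Dries, Macintyre and Marker \cite{DMM}; see also \cite{KK} for Hardy fields. In the polynomially bounded case, preparation is derived from valuation theory by compactness in \cite{DS}; see also \cite{No}. Closest to Section 2.3 is Freni \cite[Section 5]{Fr}, who analyses types over exponential fields by means of translated iterated logarithms with independent values. The estimates in Propositions \ref{log} and \ref{exp} are germ versions of estimates in \cite[2.13, 2.54, 3.1]{O}, which follow \cite{LR}. What we add is that this analysis works over the field of nice germs, although that field need not be closed under $\exp$, and that it retains the analytic form of the units.

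After the preliminaries, Section 1 recalls the definitions from \cite{O}. Section 2 prepares log-analytic germs. Section 3 adjoins the exponentials and proves the three theorems.

\section*{Preliminaries}

\subsection*{O-Minimality}

The globally subanalytic sets and functions are those definable in $\R_{\mathrm{an}}$, the real field with restricted analytic functions. Its expansion $\Rae$ by the exponential function is o-minimal \cite{DMM}. Hence a definable set has a cell decomposition that partitions any finitely many given definable subsets \cite[Chapter 3]{vdD}. The only other result we use is the following weak form of the subanalytic preparation theorem. That theorem is also the starting point of \cite{O}.

\begin{fac}[{\cite[Section 1]{LR}}]
Let $G:\R^k\times\R\to\R$ be globally subanalytic. Then $\R^k\times\R$ is a finite union of globally subanalytic sets $A$, each of one of two kinds.
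\begin{itemize}
\item[(i)] $A$ lies in the graph of a globally subanalytic function $\R^k\to\R$.
\item[(ii)] There are globally subanalytic $\theta,a,b_1,\dots,b_s:\R^k\to\R$ and $q,p_1,\dots,p_s\in\Q$ such that for $(w,z)\in A$ we have $z\ne\theta(w)$ and
$$G(w,z)=a(w)|z-\theta(w)|^q\,U\big(b_1(w)|z-\theta(w)|^{p_1},\dots,b_s(w)|z-\theta(w)|^{p_s}\big).$$
The tuple of arguments of $U$ stays in a compact set, and $U$ is real analytic without zeros on a neighborhood of that set.
\end{itemize}
\end{fac}

\subsection*{Notations and Convention}

The word ``definable'' refers to $\Rae$, with parameters. We fix $n\in\mathbb N_0$, write $(t,x)$ for points of $\R^n\times\R$, and put $\pi(t,x):=t$. Functions of $t$ are also regarded as functions of $(t,x)$. For a tuple $y$ and a rational tuple $q$ of the same length, $|y|^q:=\prod_j|y_j|^{q_j}$. For a set $E$ of positive functions, $\log(E):=\{\log g\mid g\in E\}$.

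\section{Log-Analytic, Nice and Prepared Functions}

\begin{defn}
Let $f$ be a real function on a definable set $X$.
\begin{itemize}
\item[(a)] $f$ is \textbf{log-analytic of order at most $0$} if it agrees with a globally subanalytic function on each piece of a finite definable partition of $X$. It is \textbf{log-analytic of order at most $r+1$} if on each piece of such a partition
$$f=G(g_1,\dots,g_k,\log h_1,\dots,\log h_m)$$
with $G$ globally subanalytic and with $g_i$ and $h_i>0$ log-analytic of order at most $r$. It is \textbf{log-analytic} if this holds for some order.
\item[(b)] Let $E$ be a set of positive definable functions on $X$. With respect to $E$, the function $f$ has \textbf{exponential number at most $0$} if it is log-analytic. It has \textbf{exponential number at most $e+1$} if
$$f=G(g_1,\dots,g_k,\exp h_1,\dots,\exp h_m),$$
where $G:\R^{k+m}\to\R$ is log-analytic, the $g_i$ and $h_i$ have exponential number at most $e$, and $\exp h_i\in E$. If this holds for some $e$, then $f$ \textbf{can be constructed from $E$}.
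\end{itemize}
\end{defn}

For the rest of this section let $C\subset\R^n\times\R$ be definable.

\begin{defn}
Let $\Theta_0,\dots,\Theta_r$ be definable functions on $\pi(C)$ and put
\begin{equation}\label{scale}
z_0:=x,\qquad y_j:=z_j-\Theta_j,\qquad z_{j+1}:=\log|y_j|.
\end{equation}
Then $\Y=(y_0,\dots,y_r)$ is an \textbf{$r$-logarithmic scale} on $C$ with \textbf{center} $\Theta=(\Theta_0,\dots,\Theta_r)$ if for each $j$ the following holds on $C$: the function $y_j$ is everywhere positive or everywhere negative, and either $\Theta_j=0$ or $|y_j|<\epsilon_j|z_j|$ for a constant $\epsilon_j\in\,]0,1[$.

A \textbf{$C$-heir} is a function $\exp(\Theta_j)$, where $j\ge1$ and $\Theta$ is the center of some logarithmic scale on $C$. A function on $\pi(C)$ is \textbf{$C$-nice} if it can be constructed from a set of $C$-heirs. A scale is \textbf{nice} if all its $\Theta_j$ are $C$-nice.
\end{defn}

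\begin{rem}\label{nice}
The following properties are immediate from the definitions.
\begin{itemize}
\item[(1)] Log-analytic functions on $\pi(C)$ are $C$-nice. So is $G(g_1,\dots,g_k)$ if $G$ is log-analytic and the $g_i$ are $C$-nice.
\item[(2)] If $\Theta$ is the center of a nice scale on $C$, then $\exp(\Theta_j)$ is $C$-nice for $j\ge1$.
\item[(3)] Scales, heirs and nice functions remain such when $C$ is replaced by a definable subset.
\end{itemize}
\end{rem}

\begin{defn}\label{prepared}
Let $\Y$ be a nice $r$-logarithmic scale on $C$ with center $\Theta$, and let $P$ be a set of positive definable functions on $C$. We define when $f:C\to\R$ is \textbf{$(e,r)$-prepared} with center $\Theta$ with respect to $P$. For $e=-1$ this means $f=0$. For $e\ge0$ it means
$$f=a|\Y|^q\exp(c)\,v(\phi_1,\dots,\phi_s),\qquad \phi_i=b_i|\Y|^{p_i}\exp(d_i),$$
where
\begin{itemize}
\item $q,p_i\in\Q^{r+1}$, the functions $a,b_i$ are $C$-nice, and $a$ is zero everywhere or nowhere;
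\item $c,d_i\in\log(P)$ are $(e-1,r)$-prepared with center $\Theta$ with respect to $P$;
\item $|\phi_i|\le1$ on $C$, and $v$ is a power series which converges on a neighborhood of $[-1,1]^s$ and is positive on $[-1,1]^s$.
\end{itemize}
\end{defn}

The next lemma will let us use the same $r$ on all cells.

\begin{lem}\label{pad}
Let $\Y$ be a nice $k$-logarithmic scale on $C$. Then $C$ is a union of at most three definable sets, each carrying a nice $(k+1)$-logarithmic scale $\Y'$ such that every $|\Y|^q$ agrees there with some $|\Y'|^{q'}$.
\end{lem}

\begin{proof}
On $\{|y_k|<1\}$ and on $\{|y_k|>1\}$ append $\log|y_k|$, with $\Theta_{k+1}=0$. On the remaining set $y_k$ is a constant $\sigma=\pm1$, so it contributes nothing to $|\Y|^q$. There we replace $\Theta_k$ by $\Theta_k+\sigma/2$, which halves $y_k$. Since $|y_k|\le|z_k|$ held before, we still have a nice scale. Now $|y_k|=1/2$ and we append as before.
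\end{proof}

\section{A Preparation Theorem for Log-Analytic Germs}

\subsection{Germs at an Ultrafilter}

Fix an ultrafilter $\p$ in the Boolean algebra of definable subsets of $\R^n\times\R$. Two definable real functions, each defined on a member of $\p$, have the same \textbf{germ} if they agree on a member of $\p$. The germs form an ordered field $K\supset\R$, on which definable functions act by composition. Any finitely many equations and inequalities between germs hold pointwise on a single member of $\p$.

For $f,g\in K$ write $f\preceq g$ if $|f|\le c|g|$ for some real $c>0$, and $f\prec g$ if $|f|<c|g|$ for all real $c>0$. Write $f\asymp g$ if $f\preceq g\preceq f$. Since $\R$ is complete, for each $f\preceq1$ there is $c\in\R$ with $f-c\prec1$. In particular, if $f\asymp g\ne0$, then $f-cg\prec f$ for some $c\in\R$.

A set $F\subset K$ is a \textbf{closed field} if it contains $\R$ and is stable under all globally subanalytic functions $\R^k\to\R$. It is then a subfield of $K$. For a tuple $y$ of germs, the smallest closed field containing $F$ and $y$ is
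$$F\langle y\rangle=\{G(w,y)\mid G\text{ globally subanalytic, $w$ a tuple from }F\}.$$
A closed field is \textbf{log-closed} if it contains $\log|f|$ for each of its elements $f\ne0$. By induction on the order, it is then stable under all log-analytic functions.

Since $\exp$ and $\log$ are globally subanalytic on compact subintervals of their domains, nonzero elements $f,a,y_j$ of a closed field $F$ satisfy
\begin{align}
f\preceq1\quad&\Longrightarrow\quad\exp f\in F,\label{E}\\
f\asymp a|y|^q\quad&\Longrightarrow\quad\log|f|-\log|a|-\textstyle\sum_jq_j\log|y_j|\in F.\label{L}
\end{align}

\subsection{Prepared Germs}

Let $F$ be a closed field and $y$ a finite tuple of nonzero germs.

\begin{defn}
A \textbf{monomial} in $y$ over $F$ is a germ $a|y|^q$ with coefficient $a\in F$ and rational $q$. Let $\Pre(F;y)$ be the set of germs
$$m_0\,V(m_1,\dots,m_s),$$
where the $m_i$ are monomials, $m_1,\dots,m_s\prec1$, and $V$ is a real power series, convergent near $0$, with $V(0)=1$.
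\end{defn}

Such a germ is $\asymp m_0$, and $F\subset\Pre(F;y)\subset F\langle y\rangle$. Because all arguments are infinitesimal, prepared germs can be substituted into each other with no concern for radii of convergence.

\begin{lem}\label{subst}
Let $f=a_0w_0\,V(a_1w_1,\dots,a_sw_s)$ with $V$ as above, $a_i\in\Pre(F;y)$, $w_i\in K$, and $a_iw_i\prec1$ for $i\ge1$. Then
$$f=m_0w_0\,W(m_1w_1,\dots,m_sw_s,\mu_1,\dots,\mu_k),$$
where the $m_i$ and $\mu_j$ are monomials in $y$ over $F$, all arguments of $W$ are $\prec1$, and $W$ is a convergent power series with $W(0)=1$.
\end{lem}

\begin{proof}
Write $a_i=m_iV_i(\mu)$ with one common tuple $\mu$ of monomials $\prec1$. Take
$W(T,Z):=V_0(Z)\,V(T_1V_1(Z),\dots,T_sV_s(Z))$.
\end{proof}

\begin{defn}
A germ $z$ is \textbf{new} over $F$ if there is no $a\in F$ with $z\asymp a$. In particular $z\neq0$. A germ $z$ is \textbf{immediate} over $F$ if no $z-\theta$ with $\theta\in F$ is new over $F$. The tuple $y$ is \textbf{independent} over $F$ if $|y|^q$ is new over $F$ for every rational tuple $q\ne0$.
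\end{defn}

A single nonzero germ is independent exactly when it is new, because $F$ contains the rational powers of its positive elements.

\begin{prop}\label{key}\leavevmode
\begin{itemize}
\item[(1)] If $y$ is independent over $F$, then $F\langle y\rangle=\Pre(F;y)$.
\item[(2)] Let $z\ne0$ be immediate over $F$. Then no element of $F\langle z\rangle$ is new over $F$. For each finite $S\subset F\langle z\rangle$ there is $\vartheta\in F$, with $\vartheta=0$ or $0\ne z-\vartheta\prec z$, such that $S\subset\Pre(F;z-\vartheta)$.
\end{itemize}
\end{prop}

\begin{proof}
Consider any $z\in K\setminus F$ and $f=G(w,z)\in F\langle z\rangle$, and apply the Fact to $G$. The map $(w,z)$ sends some member of $\p$ into one of the sets $A$. This set is of kind (ii), since $z\notin F$. Hence
$$f=a|z-\theta|^q\,U\big(b_1|z-\theta|^{p_1},\dots,b_s|z-\theta|^{p_s}\big)\qquad\text{with }\theta,a,b_i\in F.$$

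\noindent\textbf{Claim.} \emph{Suppose that $z-\theta=m(1+\delta)$, where $m$ and $\delta\prec1$ are monomials in a germ $\eta\neq0$ over $F$, and $m$ either lies in $F$ or is new over $F$. Then $f\in\Pre(F;\eta)$ and $f\asymp a|m|^q$.}

\smallskip
The arguments of $U$ are bounded, so $b_i|m|^{p_i}\preceq1$. If $b_i|m|^{p_i}\asymp1$, then $p_i=0$ or $m$ is not new, and in both cases $b_i|m|^{p_i}\in F$. Thus we can always write $b_i|m|^{p_i}=c_i+\varepsilon_i$ with $c_i\in\R$ and a monomial $\varepsilon_i\prec1$. The point $c=(c_1,\dots,c_s)$ is infinitely close to the tuple of arguments of $U$, so it lies in the compact set of the Fact. Therefore
$$V(T_0,\dots,T_s):=\frac{(1+T_0)^q}{U(c)}\,U\big((c_1+T_1)(1+T_0)^{p_1},\dots,(c_s+T_s)(1+T_0)^{p_s}\big)$$
is analytic at $0$ with $V(0)=1$, and $f=U(c)\,a|m|^q\,V(\delta,\varepsilon_1,\dots,\varepsilon_s)$. This proves the Claim.

\smallskip
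(1): First let $y$ be a single new germ $z$. Then $\theta\prec z$ or $z\prec\theta$. Accordingly we write $z-\theta=z(1-\theta/z)$ or $z-\theta=-\theta(1-z/\theta)$, and the Claim applies with $\eta=z$.

For a longer tuple $y=(y',z)$ we have $F':=F\langle y'\rangle=\Pre(F;y')$ by induction. Each element of $F'$ is $\asymp$ a monomial in $y'$, so $z$ is new over $F'$. Hence $F\langle y\rangle=\Pre(F';z)$, and this lies in $\Pre(F;y)$ by Lemma \ref{subst}.

\smallskip
(2): If $z\in F$, take $\vartheta=0$. Otherwise each $f\in S$ has an expression as above, with $\theta=\theta_f$. Among $0$ and the $\theta_f$ let $\theta_*$ be closest to $z$. The germ $z-\theta_*$ is nonzero and not new, so there is $b\in F$ with $z-\theta_*-b\prec z-\theta_*$. Put $\vartheta:=\theta_*+b$ and $\eta:=z-\vartheta\ne0$. Then $\eta\prec z$, and $\eta\prec z-\theta_f$ for all $f\in S$. The Claim applies to $f$ with $m=\vartheta-\theta_f\in F$ and $\delta=\eta/m$. It gives $f\in\Pre(F;\eta)$ and shows that $f$ is not new.
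\end{proof}

\subsection{The Choice of the Logarithmic Scale}

In this subsection assume that the germ of $x$ is nonzero. Let $N$ be the set of germs of functions that are $C$-nice for some $C\in\p$. By Remark \ref{nice}, $N$ is a log-closed field containing $t_1,\dots,t_n$.

A \textbf{scale at $\p$} is a tuple $(y_0,\dots,y_k)$ of nonzero germs given by \eqref{scale} with all $\Theta_j\in N$, such that for each $j$ either $\Theta_j=0$ or $y_j\prec z_j$. It is represented by a nice $k$-logarithmic scale on some member of $\p$. So Remark \ref{nice}(2) gives
\begin{equation}\label{heir}
\exp(\Theta_j)\in N\qquad(1\le j\le k).
\end{equation}

\begin{prop}\label{log}
Let $S$ be a finite set of germs of log-analytic functions of order at most $r$. Then there is a scale $\Y$ at $\p$ with at most $r+1$ entries such that $S\subset\Pre(N;\Y)$.
\end{prop}

\begin{proof}
Start with $z_0=x$ and do the following for $j=0,\dots,r$. If $z_j$ is immediate over $N$, stop. Otherwise choose $\Theta_j\in N$ such that $y_j:=z_j-\Theta_j$ is new over $N$, taking $\Theta_j=0$ if possible. Put $z_{j+1}:=\log|y_j|$, which is nonzero because $y_j$ is new.

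Let $y=(y_0,\dots,y_{k-1})$ be the resulting tuple. Either $k=r+1$, or $k\le r$ and $z_k$ is immediate over $N$. If $\Theta_j\ne0$, then $z_j$ is not new, so $y_j\asymp z_j$ is impossible. So is $z_j\prec y_j$, which would give $y_j\asymp\Theta_j$. Hence $y_j\prec z_j$, and $y$ is a (possibly empty) scale at $\p$.

\smallskip
\noindent\textbf{Claim.} \emph{$y$ is independent over $N$.}

\smallskip
For $1\le j<k$ we have $1\prec y_j$. Otherwise $|y_{j-1}|=\exp(\Theta_j)\exp(y_j)\asymp\exp(\Theta_j)$, and $y_{j-1}$ would not be new by \eqref{heir}. It follows that $\log|y_j|\prec y_j$. Together with $y_{j+1}\preceq\log|y_j|$ this gives
$$\log|y_i|\prec y_j\qquad(1\le j\le i<k).$$
Suppose that $y$ is not independent. Solving a relation for the first $y_j$ that occurs in it, we get $|y_j|\asymp a\prod_{i>j}|y_i|^{q_i}$ with $0\neq a\in N$. As $y_j$ is new, $j+1<k$. Taking logarithms, we find $\beta\preceq1$ with
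$$y_{j+1}-(\log|a|-\Theta_{j+1})=\beta+\sum_{i>j}q_i\log|y_i|\prec y_{j+1}.$$
So $y_{j+1}\asymp\log|a|-\Theta_{j+1}\in N$, although $y_{j+1}$ is new. This proves the Claim.

\smallskip
Put $L_j:=N\langle z_0,\dots,z_j\rangle$ for $j\le k$. For $j<k$, Proposition \ref{key}(1) gives
$$L_j=N\langle y_0,\dots,y_j\rangle=\Pre(N;y_0,\dots,y_j),$$
so by \eqref{L} the logarithms of positive elements of $L_j$ lie in $L_{j+1}$. By induction, $L_j$ contains all log-analytic germs of order at most $j$. If $k=r+1$, then $S\subset L_r$ and we take $\Y=y$.

Otherwise $z_k$ is immediate over $N$, and by Proposition \ref{key}(2) no element of $B:=N\langle z_k\rangle$ is new over $N$. So $y$ is also independent over $B$, and $L_k=B\langle y\rangle=\Pre(B;y)$. In particular each element of $L_k$ is $\asymp$ a monomial in $y$ over $N$. By \eqref{L}, $L_k$ is log-closed. Since it contains $t_1,\dots,t_n,x$, we get $S\subset L_k=\Pre(B;y)$. Finitely many coefficients from $B$ suffice to express the members of $S$. Proposition \ref{key}(2) gives $y_k=z_k-\Theta_k$ such that $\Y:=(y,y_k)$ is a scale at $\p$ and these coefficients lie in $\Pre(N;y_k)$. By Lemma \ref{subst}, $S\subset\Pre(N;\Y)$.
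\end{proof}

\section{Preparation of Definable Functions}

Let $X$, $E$ and $H_l$ be as in the introduction.

\subsection{Adjoining Exponentials}

Assume $X\in\p$. Let $\Lambda\subset K$ be the log-closed field of all germs of log-analytic functions.

\begin{prop}\label{exp}
Let $l\ge0$, and let $g$ be a $\Q$-linear combination of functions on $X$ of exponential number at most $l$ with respect to $E$. Then, as a germ,
\begin{equation}\label{expform}
g=a_0\exp(c_0)\,V\big(a_1\exp(c_1),\dots,a_s\exp(c_s)\big),
\end{equation}
where $a_i\in\Lambda$, $c_i\in H_{l-1}$, the arguments of $V$ are $\prec1$, and $V$ is a convergent power series with $V(0)=1$.
\end{prop}

\begin{proof}
List the exponentials $w_1,\dots,w_k\in E$ used to construct $g$, inner ones first, and put $h_i:=\log w_i\in H_{l-1}$. Then $h_i$ lies in every log-closed field containing $\Lambda,w_1,\dots,w_{i-1}$, and $g$ lies in every log-closed field containing $\Lambda,w_1,\dots,w_k$. So it suffices to show, by induction on $i$, that
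$$F_i:=\Lambda\langle w_1,\dots,w_i\rangle\quad\text{is log-closed and contained in}\quad\Pre(\Lambda;w_1,\dots,w_i).$$
This is clear for $i=0$. Assume it for $i-1$, so that $h_i\in F_{i-1}$.

If $w_i\asymp a$ for some $a\in F_{i-1}$, then $h_i-\log|a|\preceq1$. By \eqref{E}, $w_i=|a|\exp(h_i-\log|a|)$ lies in $F_{i-1}$, and $F_i=F_{i-1}$.

Otherwise $w_i$ is new over $F_{i-1}$, and $F_i=\Pre(F_{i-1};w_i)$ by Proposition \ref{key}(1). This field is log-closed by \eqref{L}, and it lies in $\Pre(\Lambda;w_1,\dots,w_i)$ by Lemma \ref{subst}.
\end{proof}

\subsection{Proof of Theorems A, B and C}

\begin{proof}[Proof of Theorem C]
\emph{Step 1: Germs.} Let $\p$ be an ultrafilter containing $X_{\ne0}$. We define finite sets $S_e,S_{e-1},\dots,S_{-1}$ of functions on $X$, starting with $S_e:=\{f\}$. Given $S_l$ with $l\ge0$, fix an expression \eqref{expform} for each $g\in S_l$. Let $S_{l-1}\subset H_{l-1}$ consist of $0$ and all exponents $c_i$ in these expressions. In particular $S_{-1}=\{0\}$.

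Altogether finitely many coefficients $a_i\in\Lambda$ occur. By Proposition \ref{log} they all lie in $\Pre(N;\Y)$ for one scale $\Y=(y_0,\dots,y_k)$ at $\p$. By Lemma \ref{subst}, each $g\in S_l$ with $l\ge0$ can be written as
$$g=a|\Y|^q\exp(c)\,W(\psi_1,\dots,\psi_s),\qquad\psi_i=b_i|\Y|^{p_i}\exp(d_i)\prec1,$$
with $a,b_i\in N$, with $c,d_i\in S_{l-1}$, and with $W(0)=1$. For a small real $\rho>0$, the series $v(T):=W(\rho T)$ converges on a neighborhood of $[-1,1]^s$ and is positive there. Put $\phi_i:=\psi_i/\rho\prec1$, so that $W(\psi)=v(\phi)$.

\emph{Step 2: One member of $\p$.} Choose $C_\p\in\p$ with $C_\p\subset X_{\ne0}$ so small that the following finitely many conditions hold on it: $\Y$ is a nice $k$-logarithmic scale; each coefficient $a,b_i$ is $C_\p$-nice and is zero everywhere or nowhere; the identities of Step 1 hold; and $|\phi_i|\le1$. Put
$$P_l:=\{\exp(g)|_{C_\p}\mid g\in S_l\},\qquad P:=P_{-1}\cup\dots\cup P_{e-1}.$$
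By induction on $l$, each $g\in S_l$ is $(l,k)$-prepared on $C_\p$ with respect to $P$, with the center of $\Y$ and, for $l\ge0$, with exponentials from $P_{l-1}$. Also $S_l\subset H_l$ for $l<e$. So the conclusion of the theorem holds on $C_\p$ with $k$ in place of $r$. By Remark \ref{nice}(3) it holds on every definable subset of $C_\p$.

\emph{Step 3: Compactness.} Finitely many of the sets $C_\p$ cover $X_{\ne0}$. Otherwise the sets $X_{\ne0}\setminus C_\p$ would all belong to one ultrafilter $\mathfrak q$, which would contain both $C_{\mathfrak q}$ and $X_{\ne0}\setminus C_{\mathfrak q}$. Let $r$ be the largest $k$ that occurs in such a finite cover. Applying Lemma \ref{pad} repeatedly, we refine the cover so that $k=r$ on each of its sets. Any definable cell decomposition of $X_{\ne0}$ that partitions these sets has the required properties.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
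For Theorem A, carry out the three steps with $e=0$ and $S_0=\{f_1,\dots,f_m\}$, using each $f_i$ as its own coefficient in \eqref{expform}. Proposition \ref{log} gives $k\le r$ at every $\p$, so Lemma \ref{pad} brings $k$ up to the prescribed $r$.

For Theorem B, let $\p$ range over the ultrafilters containing $X$. Rescale the series in the expression \eqref{expform} for $f$ as in Step 1. The required formula then holds on a member of $\p$. As in Step 3, finitely many such sets cover $X$, and we take a cell decomposition that partitions them.
\end{proof}

Finally we show that the level $l$ in Theorem C(2) cannot be replaced by an arbitrary $l$ for which $g$ is $(l,r)$-prepared, however $r$, $\mathcal C$, $\Theta$ and $P$ are chosen.

\begin{exc}\label{ex}
Let $n=0$, $X=\R$ and $\log(E)=\{x,\ \exp x,\ x^2+\exp x\}$. The function
$$f(x)=\exp(x^2)=\frac{\exp(x^2+\exp x)}{\exp(\exp x)}$$
has exponential number at most $2$ with respect to $E$. Every cell decomposition of $X_{\neq0}$ has a cell $C=\,]d,\infty[$. The center of a scale on $C$ consists of constants, and these vanish: inductively $|z_j|\to\infty$ as $x\to\infty$, so $|y_j/z_j|\to1$, which forces $\Theta_j=0$.

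Suppose that $f|_C=a|\Y|^q\exp(c)\,v(\phi)$ is $(2,r)$-prepared with respect to $P$, with $c$ in the $\Q$-span of $\log(E)$. Then $c=x^2+O(\log x)$, and hence $c=x^2$. We have $1\in P$, since the recursion in Definition \ref{prepared} ends with the exponent $0$. So $c=|y_0|^2$ is $(0,r)$-prepared with respect to $P$. But by Theorem A, log-analytic functions of $x$ are polynomially bounded at $\infty$. Hence $x$ is the only member of $\log(E)$ of exponential number $0$, even after restriction to $C$, and $c$ is not a rational multiple of $x$. In Theorem C, the exponent $c$ has level $1$.
\end{exc}

\end{document}
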